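# Optimal endpoint estimation in the Gumbel domain, and an arcsine law for extreme value rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find minimax rates for the endpoint, the extreme value index and very high quantiles of a distribution whose tail has a convergent expansion in unknown powers. In the Gumbel domain, where known error bounds are powers of $1/\log n$, the rate for the endpoint is $\exp\{-(c+o(1))\sqrt{\log n\,\log\log n}\}$, and we determine $c$. Under a second-order condition with negative parameter, the classical rates $n^{-h}$ for the endpoint and the index become $n^{-(2/\pi)\arcsin\sqrt h}$. The optimal estimators do not use the parameters of the class. The lower bounds already hold for finite expansions.

## 1. Introduction and results

Let $X_1,\dots,X_n$ be i.i.d. with distribution function $F$, tail quantile function $U(t)=F^{\leftarrow}(1-1/t)$ and endpoint $\theta=U(\infty)$. Throughout, $L=\log n$ and $\ell=\log\log n$.

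### 1.1 Previous results

Fraga Alves and Neves [12] proposed an estimator of a finite endpoint in the Gumbel domain, later extended to the Weibull domain [13]. In the Gumbel domain, under their condition on the number of order statistics, its error is asymptotically that of the sample maximum (see Section 7). In their examples this is a power of $1/\log n$.

De Valk [9] and de Valk and Cai [10] estimate quantiles of level $1-n^{-\lambda}$ under regular variation in $\log t$. Their rates are also logarithmic when the corrections to the limit are powers of $1/\log t$. I know of no minimax result for the endpoint in this domain.

For extreme value index $\gamma$ and second-order parameter $-r<0$, the best rate for $\gamma$ under a second-order bound is $n^{-r/(1+2r)}$ (Hall and Welsh [16], Drees [11]; see [2, 6] for adaptation). If $\gamma=-g\in(-1/2,0)$, the standard endpoint estimators have rate $n^{-(g+r)/(1+2r)}$ (Hall [15]; [8, §4.5]). Bias correction, as in [5], improves these rates for a fixed $F$ under higher-order conditions.

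The standard examples have convergent expansions to all orders. We determine how much can be gained from this uniformly, when the exponents are unknown and may be arbitrarily close together.

### 1.2 The model

Put $V(s)=U(e^s)$. We treat two scales together:

- the **power scale** $\sigma(x)=x$;
- the **logarithmic scale** $\sigma(x)=e^x$.

Let $Q=V\circ\sigma$. For $r\ge0$ and $M\ge1$, let $\mathcal G(r,M)$ be the set of functions $G$ that are holomorphic on $\{\operatorname{Re}z>M\}$, continuous on its closure, real on $[M,\infty)$, and satisfy
$$|G'(z)-\gamma|\le Me^{-r(\operatorname{Re}z-M)}\quad\text{for some }\gamma\in[-M,M].\tag{1}$$
Let $\mathcal F(r,M)$ be the set of $F$ such that $Q'=e^G$ on $[M,\infty)$ for some $G\in\mathcal G(r,M)$ with $|G(M)|\le M^2$. Nothing is assumed below this threshold.

If $r>0$, then $\gamma=G'(\infty)$, and $\theta<\infty$ exactly when $\gamma<0$. On the power scale, $\gamma$ is then the extreme value index and $G'(\log t)-\gamma$ is the usual second-order function. On the logarithmic scale $V''/V'\to0$, so every $F$ in the class lies in the Gumbel domain by von Mises' condition.

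The motivating case is the following. Let $y=t$ on the power scale and $y=\log t$ on the logarithmic scale. Suppose that for large $y$
$$\frac{dU}{dy}=y^{\gamma-1}\Big(c_0+\sum_j c_jy^{-r_j}\Big),\qquad c_0>0,\quad r_j\ge r>0,\tag{2}$$
with absolute convergence. Taking logarithms and applying Cauchy's estimate gives $F\in\mathcal F(r,M)$ for large $M$.

All three models of [12] satisfy (2) on the logarithmic scale. The generalized Pareto, extreme value, Burr, Student and beta laws satisfy it on the power scale.

### 1.3 Results

For $r>0$ and $g\ge0$, with $g<1/2$ on the power scale, define
$$R(g)=\begin{cases}\exp\Big\{-2\sqrt{(g+r)L\ell/\pi}\Big\}&\text{logarithmic scale},\\[1mm] n^{-\alpha\left(\frac{g+r}{1+2r}\right)},\quad \alpha(h)=\frac2\pi\arcsin\sqrt h&\text{power scale}.\end{cases}$$

Call an estimator $T_n$ of $T(F)$ **optimal with rate $R$** on a class if there are sequences $\rho_n^\pm$ such that
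$$\sup_FP_F\big(|T_n-T(F)|>\rho_n^+\big)\le6n^{-2}\quad\text{for large }n,$$
$$\liminf_n\ \inf_{T'_n}\ \sup_FP_F\big(|T'_n-T(F)|\ge\rho_n^-\big)\ge\tfrac12 .$$
Here we require $\rho_n^\pm=R^{1+o(1)}$ on the logarithmic scale and $\rho_n^\pm=RL^{O(1)}$ on the power scale.

Section 3 constructs estimators $\hat\theta,\hat\gamma,\hat Q$ that do not depend on $r$, $M$ or $g$.

**Theorem 1 (endpoint).** *Let $r>0$ and $0<g<M$, with $g<1/2$ on the power scale. On $\{F\in\mathcal F(r,M):\gamma\le-g\}$, the estimator $\hat\theta$ is optimal with rate $R(g)$. One estimator achieves this on both scales. The lower bound holds even when $\gamma=-g$ is known.*

Thus in the Gumbel domain the error is smaller than every power of $1/\log n$, and the constant in the exponent is exact. Given the class, $\hat\theta\pm\rho_n^+$ is a confidence interval with uniform coverage.

**Theorem 2 (index, and finiteness of the endpoint).** *Let $r>0$. On $\mathcal F(r,M)$, the estimator $\hat\gamma$ is optimal with rate $R(0)$. In the same sense, $R(0)$ is the smallest $\varepsilon_n$ for which $\{\theta=\infty\}$ can be tested against $\{\gamma\le-\varepsilon_n\}$ with uniformly vanishing errors.*

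The function $\alpha$ is strictly concave on $[0,1/2]$ and fixes both ends of this interval. Hence $\alpha(h)>h$ inside it, and on the power scale the gain over the classical rates is a power of $n$. For the index the exponents are:

| $r$ | 0.1 | 0.25 | 0.5 | 1 |
|---|---|---|---|---|
| Hall–Welsh | 0.083 | 0.167 | 1/4 | 0.333 |
| Theorem 2 | 0.186 | 0.268 | 1/3 | 0.392 |

Put $b=2/\pi$ and
$$\mathcal E(x)=\begin{cases}(1-x)/2,&0\le x\le b,\\[1mm] \frac1\pi\arcsin\frac bx-\frac12\big(x-\sqrt{x^2-b^2}\big),&x>b.\end{cases}$$

**Theorem 3 (very high quantiles).** *On the power scale, let $\lambda>2/\pi$. On $\{F\in\mathcal F(0,M):U(e^M)\ge0\}$, the estimator $\log\hat Q(\lambda L)$ of $\log U(n^\lambda)$ is optimal with rate $n^{-\mathcal E(\lambda)}$.*

Here $\mathcal E(\lambda)>0$ for every $\lambda$. The hypothesis is essentially that $V''/V'$ is bounded and holomorphic in a half-plane. It requires no second-order rate, and it covers, for example, all Weibull laws.

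**Scope.** Our classes are smaller than Hall's, so there is no conflict with [11, 16]. Section 7 shows that finitely many derivative bounds cannot give Theorem 1 in the Gumbel domain. On the other hand, all our lower bounds hold within the subclass of finite sums
$$G'(x)=\gamma+\sum_{j\le J}c_je^{-r_j(x-M)},\qquad r_j\ge r,\quad\sum|c_j|\le1,\quad J\text{ arbitrary}.\tag{3}$$
So the theorems also give the minimax rates for finite expansions of unknown length. The results are asymptotic, and no claim is made about moderate samples.

**Credit for methods.** We follow the modulus-of-continuity approach of Donoho and Liu [18]. Brown and Grabovsky [3] found the power law for extrapolating completely monotone functions from data of constant precision. Potential theory for data of varying precision appears in [1]. The superposition in Lemma 3 is in the spirit of Buyarov and Rakhmanov [4].

**Notation.** Constants $C$ depend only on the fixed parameters, and $n$ is large. We write $A\lesssim B$ for $A\le L^CB$. Let $\mathbb H=\{\operatorname{Re}z>0\}$ and $d=\lceil L\rceil$.

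## 2. Three lemmas

Write $X_i=V(Y_i)$ with $Y_i$ standard exponential. With $k=\lfloor ne^{-s}\rfloor$, put
$$S(s)=Y_{n-k,n},\qquad V_n(s)=X_{n-k,n}=V(S(s)).$$

**Lemma 1.** *On an event $\Omega_n$ of probability at least $1-6n^{-2}$,*
$$|S(s)-s|\le4Le^{(s-L)/2}\qquad(0<s\le L-2).$$

*Proof.* Here $k\ge7$. By Rényi's representation, $Y_{n-k,n}$ has the law of $\sum_{j=k+1}^n\xi_j/j$ with i.i.d. standard exponential $\xi_j$. Its mean $\mu_k$ and $s$ both lie in $[\log\frac n{k+1},\log\frac nk]$, so $|\mu_k-s|\le1/k$.

Since $-\log(1-y)-y\le y^2$ for $|y|\le1/2$, we have $E\exp\{\pm\sqrt k(Y_{n-k,n}-\mu_k)\}\le e$. Hence
$$P\big(|Y_{n-k,n}-\mu_k|>3L/\sqrt k\big)\le2en^{-3}.$$
Sum over $k$ and use $k\ge\frac78ne^{-s}$. ∎

**Lemma 2.** *Let $\phi$ be holomorphic in $|z|<4$ with $|\phi-\phi(0)|\le K$. Let $\tilde\phi$ be measurable with $|\tilde\phi-\phi|\le\epsilon$ on $[0,1]$, and let $P$ be its $L^2[0,1]$ projection on the polynomials of degree at most $d$. Then*
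$$|P^{(j)}(0)-\phi^{(j)}(0)|\le(2d^2)^j(d+1)(\epsilon+K/n),\qquad j=1,2.$$

*Proof.* The Taylor polynomial $T$ of degree $d$ satisfies $|\phi-T|\le K4^{-d}\le K/n$ on $[0,1]$. As $P-T$ is the projection of $\tilde\phi-T$, its $L^2$ norm is at most $\epsilon+K/n$. A polynomial $p$ of degree at most $d$ on $[0,1]$ satisfies $\|p\|_\infty\le(d+1)\|p\|_2$, by its Legendre expansion, and $\|p'\|_\infty\le2d^2\|p\|_\infty$, by Markov's inequality. ∎

We use the extended maximum principle [17, §3.6] in the following form. On a slit half-plane, a subharmonic function that is bounded above, and has nonpositive boundary limsup outside a finite set, is nonpositive.

**Lemma 3.** *Let $f$ be holomorphic in $\mathbb H$ with $|f|\le1$.*

1. *If $N>0$ and $|f|\le e^{-N}$ on $(0,a]$, then $|f(x)|\le\exp\{-\frac{2N}\pi\min(1,a/x)\}$ for $x>0$.*
2. *If $|f(x)|\le n^{-(1-x)/2}$ on $(0,b]$, then $|f(x)|\le n^{-\mathcal E(x)}$ for $x>0$.*

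*Moreover, $\mathcal E$ is positive and decreasing, and*
$$\min_{x\ge0}\{hx+\mathcal E(x)\}=\alpha(h)\qquad(0<h<1/2).\tag{4}$$

*Proof.* The function $\omega_a(z)=\frac2\pi\operatorname{Re}\arcsin(a/z)$ is continuous on $\overline{\mathbb H}\setminus\{0\}$, with values in $[0,1]$. It is harmonic in $\mathbb H\setminus(0,a]$, equals $1$ on $(0,a]$, and vanishes on the imaginary axis. The maximum principle gives $\log|f|+N\omega_a\le0$, which proves part 1.

For part 2 put $u=\frac12\int_0^1\omega_{bt}\,dt$. This function is bounded and continuous, harmonic in $\mathbb H\setminus(0,b]$, and zero on the imaginary axis. For $0<x\le b$,
$$1-2u(x)=\frac xb\int_0^1\frac2\pi\arccos v\,dv=x.$$
For $x>b$,
$$u(x)=\frac1\pi\int_0^1\arcsin(bt/x)\,dt=\mathcal E(x).$$
So $u=\mathcal E$ on $(0,\infty)$, and $\mathcal E$ is positive and decreasing. The maximum principle gives $\log|f|+Lu\le0$.

Finally, $\mathcal E'(x)=-\frac12(1-\sqrt{1-b^2/x^2})$ for $x\ge b$, so $\mathcal E$ is convex. The minimum in (4) occurs where $\sqrt{1-b^2/x^2}=1-2h$. Its value is $\frac1\pi\arccos(1-2h)=\alpha(h)$. ∎

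## 3. The estimator

Fix any sequence $m=m_n\to\infty$ with $m=o(\ell)$. Note that $e^{Cm}\lesssim1$ and $\sigma(m+1)=o(L)$. Put
$$I=[m,\sigma^{-1}(3L/4)],\qquad\varepsilon(x)=L^5e^{(\sigma(x)-L)/2}.$$

**Step 1: a pilot estimate.** Let $P_s$ be the projection in Lemma 2 of $u\mapsto V_n(s+u)$. For $x\in I$ put
$$\tilde G(x)=\log\big(\sigma'(x)P'_{\sigma(x)}(0)\big).$$

**Step 2: a fit.** Say that $H$ *fits* if $|H-\tilde G|\le\varepsilon$ on $I$. Let $\hat r$ be the largest element of $\{0,1/d,2/d,\dots,d\}$ for which some member of $\mathcal G(\hat r,m)$ fits. Let $\hat G$ be such a member.

For measurability, search each class along a fixed sequence that is dense in it for the uniform norm on $I$, and take the first fit. If either step fails, define the estimators arbitrarily.

**Step 3: plug in.** Put
$$\hat Q(x)=V_n(\sigma(m))+\int_m^xe^{\hat G},\qquad\hat\theta=\hat Q(\infty),\qquad\hat\gamma=\hat G'(\infty),$$
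with $\hat\gamma=0$ if $\hat r=0$.

To estimate the endpoint without knowing the scale, use the power scale if $V_n(L/2)-V_n(L/4)\le e^{-\sqrt L}$, and the logarithmic scale otherwise.

## 4. Upper bounds

Let $F\in\mathcal F(r,M)$. We work on $\Omega_n$, and all estimates are uniform in $F$.

### 4.1 A fit exists

On the power scale $V''/V'=G'$. On the logarithmic scale $V''(s)/V'(s)=(G'(\log s)-1)/s$. So for $s\in\sigma(I)$, the function $V$ is holomorphic in $|z-s|<4$ and satisfies $|V'(z)|\le CV'(s)$ there. Lemma 1 gives
$$|V_n(s+u)-V(s+u)|\le CV'(s)Le^{(s-L)/2}\qquad(0\le u\le1).\tag{5}$$
In particular,
$$|V_n(\sigma(m))-Q(m)|\le n^{-1/2+o(1)}.\tag{6}$$

By (5) and Lemma 2, $|P_s'(0)/V'(s)-1|\le CL^4e^{(s-L)/2}=o(1)$. Hence $|\tilde G-G|\le\varepsilon/2$ on $I$.

Let $r_n=\lfloor rd\rfloor/d$. The restriction of $G$ belongs to $\mathcal G(r_n,m)$. So a fit exists, $\hat r\ge r_n$, and $\hat G\in\mathcal G(r_n,m)$. The difference $D=\hat G-G$ therefore satisfies
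$$|D|\le2\varepsilon\ \text{ on }I,\qquad|D'(z)-\delta|\le2me^{-r_n(\operatorname{Re}z-m)}\quad(\operatorname{Re}z>m),\tag{7}$$
where $|\delta|\le2m$. If $r>0$, then $\delta=\hat\gamma-\gamma$.

### 4.2 Extrapolating the error

Put $x_1=m+1$. Suppose $x\ge x_1$ and $\sigma(x)\le0.7L$. Then $[x,x+1/L]\subset I$, and $\sigma$ varies by at most $1$ on this interval. Lemma 2 with $\phi(u)=D(x+u/L)$, $\tilde\phi=0$ and $K=1$ gives
$$|D(x)|+|D'(x)|+|D''(x)|\lesssim e^{(\sigma(x)-L)/2}.\tag{8}$$
At $x=x_1$ this bound is $n^{-1/2+o(1)}$, which is negligible compared with every rate in Theorems 1–3.

Define $f(z)=e^{r_nz}D''(x_1+z)$. By (7) and Cauchy's estimate on unit discs, $|f|\le2m$ in $\mathbb H$.

*Power scale.* Let $p=1+2r_n$. Since $b<0.7$, (8) gives $|f(y)|\lesssim e^{(py-L)/2}$ for $0<y\le bL/p$. Lemma 3(2), applied to $L^{-C}f(Lz/p)$, yields
$$|f(y)|\lesssim n^{-\mathcal E(py/L)}\qquad(y>0).\tag{9}$$

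*Logarithmic scale.* Let $a=\ell-\log\ell-x_1\sim\ell$ and $N=(L-L/\ell)/2\sim L/2$. For $0<y\le a$ we have $\sigma(x_1+y)\le L/\ell$ and $e^{r_ny}\le L^r$. So $|f(y)|\lesssim e^{-N}$ there, and Lemma 3(1) yields
$$|f(y)|\lesssim\exp\Big\{-\frac{2N}\pi\min(1,a/y)\Big\}\qquad(y>0).\tag{10}$$

Now let $r>0$, let $g\ge0$ (with $g<1/2$ on the power scale), and let $|c-g|\le1/L$. We claim that
$$J(c):=\int_0^\infty e^{-cy}|D''(x_1+y)|\,dy\ \le\begin{cases}L^CR(g)&\text{power scale},\\R(g)^{1+o(1)}&\text{logarithmic scale}.\end{cases}\tag{11}$$

The integrand is $e^{-(c+r_n)y}|f(y)|$. The range $y>2L/r$ contributes $\lesssim1/n$, so it suffices to bound the supremum of the integrand.

On the power scale, (9) and (4) bound it by $L^Cn^{-\alpha((c+r_n)/p)}$. The exponent differs from $\alpha(\frac{g+r}{1+2r})$ by $O(1/L)$.

On the logarithmic scale, the range $y\le a$ is negligible by (10). For $y>a$,
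$$(c+r_n)y+\frac{2Na}{\pi y}\ge2\sqrt{\frac{2(c+r_n)Na}\pi}=(2+o(1))\sqrt{\frac{(g+r)L\ell}\pi}.$$
This proves (11).

### 4.3 The three functionals

**Index.** Since $\delta=D'(\infty)$, we have $|\hat\gamma-\gamma|\le|D'(x_1)|+J(0)$. This is the upper bound in Theorem 2. On $\Omega_n$, the test $\hat\gamma<-\rho_n^+$ separates $\gamma\ge0$ from $\gamma<-2\rho_n^+$.

**Endpoint.** Let $\gamma\le-g<0$. By (1), $e^{G(x)}\le Ce^{-gx}$. The index bound gives $|\delta|\le1/L$. So by (7),
$$|D(x)|\le1+x/L+2m/r_n,\qquad\text{hence}\qquad e^{|D(x)|}\lesssim e^{x/L}\quad(x\ge m).$$
Put $c=g-1/L$. From (6) and $|e^D-1|\le|D|e^{|D|}$,
$$|\hat\theta-\theta|\lesssim n^{-1/2+o(1)}+\int_0^\infty e^{-cy}|D(x_1+y)|\,dy.$$
Insert
$$D(x_1+y)=D(x_1)+yD'(x_1)+\int_0^y(y-u)D''(x_1+u)\,du\tag{12}$$
and use Fubini's theorem. The integral is at most $n^{-1/2+o(1)}+c^{-2}J(c)$, and (11) gives the upper bound in Theorem 1.

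By Lemma 1 and (1), $V_n(L/2)-V_n(L/4)$ is at most $Cn^{-g/4}$ on the power scale and at least $L^{-C}$ on the logarithmic scale. So the scale is chosen correctly on $\Omega_n$.

**Quantiles.** Take $r=0$, so $p=1$. As $\mathcal E$ decreases, (9) and (12) give $|D|\lesssim n^{-\mathcal E(\lambda)}$ on $[m,\lambda L]$. Therefore
$$|\hat Q(\lambda L)-Q(\lambda L)|\lesssim n^{-1/2+o(1)}+n^{-\mathcal E(\lambda)}\big(Q(\lambda L)-Q(m)\big).$$
Since $Q(m)\ge0$ and $Q(\lambda L)\ge Q(M+1)\ge1/C$, the upper bound in Theorem 3 follows. ∎

## 5. Lower bounds

### 5.1 Indistinguishable pairs

Fix $\gamma_0\in(-M,M)$, with $\gamma_0>-1/2$ on the power scale. Let
$$G_0(x)=\gamma_0(x-M),\qquad G_1=G_0+D,\qquad s_0=\sigma(M),$$
where $D$ now denotes a continuous perturbation. Define $F_i$ by $V_i(s)=s$ for $s\le s_0$ and $Q_i(x)=s_0+\int_M^xe^{G_i}$ for $x\ge M$.

**Lemma 4.** *Put $\Delta(s)=L^{-1}e^{(s-L)/2}$. If $|D(x)|\le\Delta(\sigma(x))$ whenever $s_0\le\sigma(x)\le L+\ell$, then the total variation distance between $F_0^{\otimes n}$ and $F_1^{\otimes n}$ tends to $0$.*

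*Proof.* On this range $\Delta\le L^{-1/2}$. On $[s_0,\infty)$, the function $V_0'$ is a multiple of $e^{\gamma_0s}$ or of $s^{\gamma_0-1}$. So $\log V_0'$ is Lipschitz, and for some $\eta<1/2$,
$$V_0'(u)\le Ce^{\eta(s-u)}V_0'(s)\qquad(s_0\le u\le s).$$
Hence, for $s_0\le s\le L+\ell$,
$$|V_1(s)-V_0(s)|\le2\int_{s_0}^sV_0'\Delta\le CV_0'(s)\Delta(s).$$
It follows that $V_1(s)=V_0(T(s))$ with $T(s)\ge s_0$ and $|T(s)-s|\le C\Delta(s)$.

The densities $p_0,p_1$ agree below $s_0$. At the point $V_1(s)$ their ratio is
$$\frac{p_0}{p_1}=\frac{e^{-T(s)}/V_0'(T(s))}{e^{-s}/V_1'(s)}=1+O(\Delta(s)).$$
Both laws give mass $O(e^{-L-\ell})$ to $(V_1(L+\ell),\infty)$. Thus
$$\int(\sqrt{p_0}-\sqrt{p_1})^2\le C\int_{s_0}^{L+\ell}\Delta(s)^2e^{-s}ds+Ce^{-L-\ell}\le\frac C{nL}.$$
Squared Hellinger distance is subadditive over products, which proves the lemma. ∎

### 5.2 Extremal perturbations

**Lemma 5.** *Fix $r\ge0$, and fix $g$ or $\lambda$ as in (c) or (d). There is a real function $\psi=\psi_n$ on $[M,\infty)$ with the following properties.*

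- **(a)** *$\psi(x)=\int_{[r,\infty)}e^{-u(x-M)}\mu(du)$ for a finitely supported signed measure with $\|\mu\|\le C$.*
- **(b)** *$|\psi(x)|\le C\sqrt L\,e^{(\sigma(x)-L)/2}$ when $\sigma(x)\le2L$.*
- **(c)** *If $r>0$ and $g\ge0$, then $\int_M^\infty e^{-gx}\psi(x)\,dx$ is at least $R(g)^{1+o(1)}$ on the logarithmic scale. On the power scale, for $g<1/2$, it is at least $R(g)/C$.*
- **(d)** *On the power scale, if $r=0$ and $\lambda>b$, then $\int_M^{\lambda L}(\lambda L-x)\psi(x)\,dx\gtrsim n^{-\mathcal E(\lambda)}$.*

*Proof.* It suffices to find $\mu$ without the finite support condition. Indeed, for fixed $n$, truncating and discretizing $\mu$ does not increase its norm. The resulting transforms converge to $\psi$ locally uniformly and are dominated by $Ce^{-r(x-M)}$. So (b)–(d) persist, up to a factor $2$, for a sufficiently fine approximation.

Put $\tau=L/\pi$.

**Logarithmic scale.** Let $a=\log(2L)$ and
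$$B(z)=n^{-1/2}\cosh\big(\tau\arccos(a/z)\big),\qquad\psi(x)=e^{-rx}x^{-2}B(x).$$
The cosine maps the strip $|\operatorname{Re}\zeta|<\pi/2$ onto $\mathbb H$ and identifies only $\zeta$ with $-\zeta$. As $\cosh\tau\zeta$ is even, $B$ is holomorphic in $\mathbb H$, with $|B|\le1$.

For $0<x\le a$ the arccosine is purely imaginary, so $|B(x)|\le n^{-1/2}$. This gives (b).

By Laplace inversion on the line $\operatorname{Re}z=1/2$,
$$x^{-2}B(x)=\int_0^\infty e^{-ux}\phi(u)\,du\qquad(x\ge1),$$
with $\phi$ real and $|\phi(u)|\le e^{u/2}$. This gives the representation and norm bound in (a).

For $x\ge a$ we have $B(x)\ge\frac12e^{-\tau\arcsin(a/x)}>0$. Let $x_*=\sqrt{\tau a/(g+r)}$, so that $a/x_*\to0$. The interval $[x_*,x_*+1]$ contributes at least
$$\exp\big\{-(2+o(1))\sqrt{(g+r)\tau a}\big\}$$
to the integral in (c). The interval $[M,a]$ contributes $O(n^{-1/2})$. This proves (c).

**Power scale.** We use the Macdonald function of imaginary order,
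$$K_{i\tau}(y)=\int_0^\infty e^{-y\cosh t}\cos\tau t\,dt.$$
Shifting the contour by $i\vartheta$, with $0\le\vartheta<\pi/2$, gives
$$K_{i\tau}(y)=\tfrac12e^{-\tau\vartheta}\int_{\mathbb R}\exp\{-y\cos\vartheta\cosh t+i(\tau t-y\sin\vartheta\sinh t)\}\,dt.\tag{13}$$
Taking $\vartheta=\pi/2-1/\tau$ and using $\cosh t\ge t^2/2$, we get
$$|K_{i\tau}(y)|\le C\sqrt{L/y}\;n^{-1/2}\qquad(y>0).\tag{14}$$
By Fubini's theorem and a classical integral [14, 3.983], for $0<\varphi<\pi$,
$$\int_0^\infty e^{-y\cos\varphi}K_{i\tau}(y)\,dy=\int_0^\infty\frac{\cos\tau t\,dt}{\cosh t+\cos\varphi}=\frac{\pi\sinh\tau\varphi}{\sin\varphi\,\sinh\pi\tau}.\tag{15}$$

Let $\kappa=r+1/2$ and
$$\psi(x)=e^{x/2}K_{i\tau}(\kappa x).$$
This is a mixture of the functions $e^{-ux}$ with $u=\kappa\cosh t-1/2\ge r$. The measure in (a) has norm at most $\int_0^\infty e^{-M(\kappa\cosh t-1/2)}dt\le C$. Property (b) follows from (14).

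For (c), put $h=(g+r)/(1+2r)$ and $\varphi=\pi(1-\alpha(h))$. Then $\cos\varphi=-(1-2h)=(g-1/2)/\kappa$. By (15),
$$\int_0^\infty e^{-gx}\psi(x)\,dx\asymp n^{-\alpha(h)}.$$
By (14), the interval $[0,M]$ contributes only $O(\sqrt{L/n})$. This proves (c).

For (d), let $x/L$ range over a compact subset of $(b,\infty)$. In (13) take $y=x/2$ and $\sin\vartheta=\tau/y=bL/x$, and substitute $t=v/\sqrt{y\cos\vartheta}$. The phase $\tau(t-\sinh t)$ tends to $0$ for each $v$. After the factor $e^{-y\cos\vartheta}$ is removed, the integrand converges to $e^{-v^2/2}$ and is dominated by it. Hence, uniformly,
$$\psi(x)\asymp L^{-1/2}e^{\,y-\tau\vartheta-y\cos\vartheta}=L^{-1/2}n^{-\mathcal E(x/L)}.$$

Choose $b'\in(b,\lambda)$ with $(1-b')/2>\mathcal E(\lambda)$, which is possible because $(1-b)/2=\mathcal E(b)>\mathcal E(\lambda)$. By (14), the interval $[M,b'L]$ is negligible. On $[b'L,\lambda L]$ the function $\psi$ is positive, and the interval $[\lambda L-2,\lambda L-1]$ gives (d). ∎

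### 5.3 Completion of the proofs

For $j=1$ or $2$, let $D^{(j)}=\pm L^{-2}\psi$ with zero initial conditions at $M$. Since $\sigma'\ge1$, integrating (b) gives
$$|D(x)|\le CL^{-3/2}e^{(\sigma(x)-L)/2}\qquad(\sigma(x)\le2L).$$
So Lemma 4 applies.

For $j=1$, the function $G_1'$ has the form (3) with $\gamma=\gamma_0$. For $j=2$ and $r>0$,
$$G_1'(z)=\gamma_1\mp L^{-2}\int e^{-u(z-M)}\frac{\mu(du)}u,\qquad\gamma_1=\gamma_0\pm L^{-2}\int_M^\infty\psi,$$
which again has the form (3). In both cases $F_0,F_1\in\mathcal F(r,M)$ for large $n$.

By Le Cam's two-point argument, every estimator of a functional $T$ errs by at least $|T(F_1)-T(F_0)|/2$ with probability at least $1/2-o(1)$ under one of the two laws. It remains to bound the separations.

*Theorem 1.* Take $\gamma_0=-g$, $j=1$ and the plus sign. By $e^D-1\ge D$ and integration by parts,
$$\theta_1-\theta_0\ge\int_M^\infty e^{-g(x-M)}D(x)\,dx=\frac1{gL^2}\int_M^\infty e^{-g(x-M)}\psi(x)\,dx.$$
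Now apply (c).

*Theorem 2.* Take $j=2$ and any admissible $\gamma_0$, and apply (c) with $g=0$. For the testing statement take $\gamma_0=0$ and the minus sign. Then $F_0$ has infinite endpoint and $\gamma_1<0$.

*Theorem 3.* Take $r=0$, $\gamma_0=0$, $j=1$ and the plus sign. Then $Q_0(\lambda L)=\lambda L$, and
$$Q_1(\lambda L)-Q_0(\lambda L)\ge\int_M^{\lambda L}D=L^{-2}\int_M^{\lambda L}(\lambda L-x)\psi(x)\,dx\gtrsim n^{-\mathcal E(\lambda)}.$$

This completes the proofs of Theorems 1–3. ∎

## 6. Two estimators in closed form

The estimator of Section 3 is defined through a feasibility problem. If one exponent bound is known, explicit formulas are available.

### 6.1 An L-statistic for the Gumbel domain

Given $g>0$, put $a=\ell-\log\ell-m$ and $\tau=(L-L/\ell)/\pi$, and define
$$w(t)=e^{ga\operatorname{sech}t}\operatorname{sech}t\,\cos\tau t,\qquad\tilde\theta=\frac{\int_0^\infty V_n(e^{m+a\operatorname{sech}t})\,w(t)\,dt}{\int_0^\infty w(t)\,dt}.$$
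Like the estimator of [12], this is a linear combination of order statistics.

**Proposition 4.** *On the logarithmic scale, let $F\in\mathcal F(r,M)$ with $r>0$ and $\gamma\le-g$. Then on $\Omega_n$,*
$$|\tilde\theta-\theta|\le\exp\big\{-(2+o(1))\sqrt{gL\ell/\pi}\big\}.$$

By Theorem 1, no estimator achieves a larger constant for all $r>0$.

*Proof.* By (1), the function
$$f(z)=e^{gz}(\theta-Q(m+z))=e^{gz}\int_0^\infty e^{G(m+z+v)}dv$$
is holomorphic and bounded by $C$ in $\mathbb H$. Shifting the contour by $i(\pi/2-1/\tau)$ gives
$$\Big|\int_0^\infty\big(\theta-Q(m+a\operatorname{sech}t)\big)w(t)\,dt\Big|=\tfrac12\Big|\int_{\mathbb R}f(a\operatorname{sech}t)\operatorname{sech}t\;e^{i\tau t}dt\Big|\le C\tau e^{-\pi\tau/2}.$$
By (5), replacing $V$ by $V_n$ adds an error $\lesssim e^{-\pi\tau/2}$.

For the denominator put $c_j=\int_0^\infty\operatorname{sech}^{j+1}t\,\cos\tau t\,dt$. Then
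$$c_0=\frac\pi{2\cosh(\pi\tau/2)},\qquad c_1=\frac{\pi\tau}{2\sinh(\pi\tau/2)},\qquad c_{j+2}=\frac{(j+1)^2+\tau^2}{(j+1)(j+2)}\,c_j,$$
where the recursion follows from two integrations by parts. Hence $c_j\ge c_0\tau^j/j!$, and by Stirling's formula
$$\int_0^\infty w\ge c_0\sum_j\frac{(ga\tau)^j}{j!^2}=c_0\,e^{(2+o(1))\sqrt{ga\tau}}.$$
Dividing gives the result. ∎

### 6.2 A weighted Hill estimator

Given $r>0$, let $\tau=L/\pi$, $\kappa=r+1/2$ and $k(y)=e^{-y/2}K_{i\tau}(\kappa y)$. Define
$$\tilde\gamma=\int_0^{L-4\ell}k(y)\log\frac{V_n(m+y+1)}{V_n(m+y)}\,dy\Big/\int_0^\infty k(y)\,dy.$$
This is a kernel estimator of the type studied in [7], with an oscillating kernel that depends on $n$.

**Proposition 5.** *Suppose that $\log U(t)=c+\gamma\log t+\sum_jc_jt^{-r_j}$ for large $t$, with $\gamma>0$, $r_j\ge r$ and absolute convergence. Then $|\tilde\gamma-\gamma|\lesssim n^{-\alpha(r/(1+2r))}$ on $\Omega_n$.*

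*Proof.* Let $h=r/(1+2r)$. By (15) with $\cos\varphi=1/(2\kappa)=1-2h$, the denominator is $\asymp n^{\alpha(h)-1}$. So it suffices to show that each source of error in the numerator is $\lesssim1/n$.

By (14), $|k(y)|\le C\sqrt{L/y}\,e^{-(y+L)/2}$. By Lemma 1, the sampling error of the logarithm is $\lesssim e^{(y-L)/2}$. So sampling and the truncation at $L-4\ell$ each contribute $\lesssim1/n$.

For $u\ge r$ write $(u+1/2)/\kappa=\cosh v$. Continuing (15) analytically to $\varphi=iv$ gives
$$\Big|\int_0^\infty k(y)e^{-uy}dy\Big|=\frac{\pi|\sin\tau v|}{\kappa\sinh v\,\sinh\pi\tau}\le\frac{CL}n.$$
Summing over the expansion shows that the bias contributes $\lesssim1/n$ as well. ∎

## 7. The logarithmic barrier in the Gumbel domain

**Finitely many derivatives do not suffice.** On the logarithmic scale, suppose that (1) is replaced by bounds of order $e^{-rx}$ on the real axis for $G'-\gamma$ and finitely many of its derivatives. In Section 5.1 take $\gamma_0=-g$, $D(M)=0$ and
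$$D'(x)=\eta e^{-rx}\chi(x-\log(2L)),$$
where $\chi\ge0$ is a smooth bump supported in $(0,1)$. For small fixed $\eta>0$, both laws satisfy the bounds.

Their quantile functions $V_0,V_1$ agree up to $s=2L$, so the two samples can be coupled to coincide with probability at least $1-1/n$. The calculation in Section 5.3 gives $\theta_1-\theta_0\ge L^{-g-r}/C$. No estimator can therefore beat $(\log n)^{-g-r}$ uniformly on such a class.

**The estimator of [12].** That estimator satisfies
$$0\le\hat x^F-X_{n,n}\le X_{n-k,n}-X_{n-2k,n}.$$
Let $a(\cdot)$ be the auxiliary function of $U$ in the Gumbel domain. For intermediate $k$, the right side is $O_P(a(n/k))$. Also, $(U(tx)-U(t))/a(t)\to\log x$ for every $x$ implies that $(\theta-X_{n,n})/a(n)\to\infty$ in probability.

Under the condition $a(n/k)\sim a(n)$ used in [12], it follows that
$$\frac{\theta-\hat x^F}{\theta-X_{n,n}}\xrightarrow{P}1,\qquad\frac{\hat x^F-\theta}{a(n/k)}\xrightarrow{P}-\infty.$$
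In particular, the Gumbel limit stated for the second ratio in the arXiv version of [12] holds for no distribution.
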